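\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Betti numbers of local systems on rigid spaces]{On the Betti numbers of local systems on rigid analytic spaces with projective reduction}
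\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a proper smooth rigid analytic space with projective reduction over an algebraically closed non-archimedean field of residue characteristic $p>0$. We show that the sum of the Betti numbers of an $\F_\ell$-local system is at most a constant times its rank, with a constant independent of the local system and of $\ell\neq p$. The space need not be algebraic, and the ramification along the special fiber is unrestricted. The proof combines a trace formula for thin tubes with a dimension bound for singular supports over a valuation ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an algebraically closed complete non-archimedean field, $V$ its valuation ring, and $k$ its residue field. We assume that $k$ has characteristic $p>0$. Let $X$ be a proper rigid analytic space over $C$. For a prime $\ell\neq p$ and a local system $M$ of finite dimensional $\F_\ell$-vector spaces on $X$, we put
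\[
b(X,M):=\sum_i\dim_{\F_\ell}H^i_{\textup{\'et}}(X,M).
\]
This number is finite by the work of Huber and Berkovich \cite{Hub96,Ber15}. On a compact complex manifold, a triangulation bounds the corresponding number by a constant times the rank of $M$. This leads to the following question.

\begin{ques}\label{Q}
Is there a constant $c_X$ such that $b(X,M)\le c_X\rank M$ for every $\ell\neq p$ and every $\F_\ell$-local system $M$ on $X$?
\end{ques}

Question \ref{Q} is a cohomological counterpart, in all degrees, of a question of Zavyalov recorded in \cite[Section 1]{AHLS}: is the \'etale fundamental group of a proper smooth rigid space finitely generated, or even finitely presented? Indeed, finite presentation forces bounds of this form for $H^1$ and $H^2$ of the group. In the other direction, Esnault--Shusterman--Srinivas \cite{ESS} used such bounds to prove finite presentation for smooth projective varieties.

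\begin{rem}
For smooth projective $X$, the answer is affirmative. One cuts by hyperplanes and uses Deligne's formula $\chi(X,M)=\rank M\cdot\chi(X)$ \cite{Ill}. A non-algebraic $X$ may have no divisors at all. The obstacle to working on a formal model instead is wild ramification along the special fiber. For example, the degree $p$ covers $y^p-y=x^m$ of the closed unit disc have unbounded first Betti numbers, so there is no such bound on affinoids. The finiteness theorems of Achinger--H\"ubner--Lara--Stix \cite{AHLS} for rigid spaces concern tame covers, and the linear bounds of Hu--Teyssier \cite{HT} for algebraic varieties depend on a bound for the ramification.
\end{rem}

Following Li \cite{Li}, we say that $X$ has \emph{projective reduction} if it has an admissible formal model with projective special fiber. This is a non-archimedean analogue of the K\"ahler condition. It holds for the generic fiber of any formal lifting of a projective variety over $k$, algebraizable or not. We answer Question \ref{Q} for these spaces.

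\begin{thm}\label{main}
Let $X$ be a proper rigid analytic space over $C$ with projective reduction. Suppose that $X$ is smooth or that $C$ has characteristic $0$. Then there is a constant $c_X$ such that
\[
b(X,M)\le c_X\rank M
\]
for every prime $\ell\ne p$ and every $\F_\ell$-local system $M$ on $X$.
\end{thm}

To our knowledge, no linear bound valid in all degrees and for arbitrary ramification was available in this setting, even for one fixed $\ell$.

\begin{rem}
We do not treat spaces without projective reduction or coefficients in $\F_p$, and we do not prove that the fundamental group is finitely generated.
\end{rem}

Theorem \ref{main} shows that the Betti numbers of the finite \'etale covers of $X$ grow at most linearly with the degree (Corollary \ref{covers}). It also verifies Lubotzky's criterion for finite presentation at all primes different from $p$ (Corollary \ref{pi1}).

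We now describe the proof. Let $X$ be smooth of dimension $d$, let $\fX$ be a model with special fiber $X_k\subset\PP^N_k$, and let $\Psi$ be the complex of nearby cycles of $M$. By the weak Lefschetz theorem on $X_k$, used as in \cite{SFFK}, it is enough to bound $(-1)^{d-e}\chi(Z,\Psi)$ from above for a general linear subspace $Z$ of codimension $e$. In general $Z\cap X_k$ does not lift to $\fX$. However, for a pseudo-uniformizer $\varpi$ and any $n$, complete intersections of hypersurfaces of a suitable large degree $m$ lift modulo $\varpi^n$. Such a lift defines a thin tube $T\subset X$, although no subvariety need lie inside it. We prove that $\chi(T,M)=\rank M\cdot\chi(T,\F_\ell)$ if $T$ is thin enough.

The required $m$ depends on $M$, so this equality does not yet give a bound. The main point is the identity
\[
(-1)^{d-e}\chi(T,M)=(-1)^{d-e}\chi(Z,\Psi)+R(m),
\]
where $Z$ is a general complete intersection of degree $m$. Here $R(m)$ is the intersection number of the Gauss map of $Z$ with an \emph{effective} cycle independent of $m$. Both terms on the right are polynomials in $m$, and $R(1)\ge0$. Evaluating at $m=1$ gives the bound. The effective cycle comes from a relative singular support, which we construct by Beilinson's method \cite{Bei}.

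Section \ref{S2} collects facts on nearby cycles. In Section \ref{S3}, we bound the dimension of the relative singular support, and in Section \ref{S4}, we construct the effective cycle. Section \ref{S5} is devoted to tubes. Theorem \ref{main} is proved in Section \ref{S6}, and its applications are given in Section \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Local acyclicity over valuation rings}\label{S21}

In Sections \ref{S21}, \ref{S22} and \ref{S3}, we allow $V$ to be any rank one valuation ring with algebraically closed fraction field $C$ and residue field $k$ of characteristic $p>0$. An \emph{extension} of $V$ is an injective local homomorphism to another such ring.

All $V$-schemes are separated and of finite presentation, so their underlying spaces are noetherian. We write $j$ for the inclusion of the generic fiber. A \emph{complex} is an object of $D^b_c(-,\F_\ell)$ with $\ell\neq p$, and we often keep its name after pull-back. We abbreviate ``universally locally acyclic'' to ULA. Being ULA \emph{at a point} means being ULA on a neighborhood of it.

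The ULA property is preserved by base change, smooth pull-back, proper push-forward, cones, and composition with a smooth morphism of bases. It can be tested after a finite push-forward, since stalks and cohomology of Milnor fibers then become direct sums.

\begin{thm}[{Hansen--Scholze \cite[Theorem 4.1, Lemma 6.3, Section 3]{HS}}]\label{HS}\
\begin{enumerate}
\item[(i)] For a $V$-scheme $Z$, restriction to $Z_C$ is an equivalence from complexes on $Z$ that are ULA over $V$ to complexes on $Z_C$. Its inverse is $Rj_*$. In particular, $Rj_*$ commutes with extensions of $V$.
\item[(ii)] The nearby cycle functor $G\mapsto (Rj_*G)|_{Z_k}$ is exact for the perverse $t$-structures.
\item[(iii)] Over arbitrary affine bases, the ULA property descends along $v$-covers, and from a cofiltered limit of bases to a finite stage.
\end{enumerate}
\end{thm}

Let $f\colon Z\to B$ be a morphism of $V$-schemes and $G$ a complex on $Z$. For a geometric point $x$ of $Z$ with image $b$, and a geometric point $t$ of the strict localization $B_{(b)}$, put
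\[
\Psi_{x,t}:=R\Gamma(Z_{(x)}\times_{B_{(b)}}B_{(t)},G),\qquad
\Phi_{x,t}:=\mathrm{Cone}(G_x\to\Psi_{x,t}).
\]

\begin{thm}[{Orgogozo \cite[Proposition 6.1]{Org}, Saito \cite[Proposition 2.8]{Sai17}}]\label{OS}
Suppose that $G$ is ULA over $B$ outside a closed subset $\Delta$ that is quasi-finite over $B$. Then the $\Psi_{x,t}$ have finite total cohomology and commute with arbitrary base change on $B$. If $u$ specializes to $t$, there is a distinguished triangle
\[
\Psi_{x,t}\to\Psi_{x,u}\to\bigoplus_z\Phi_{z,u}\to,
\]
where $z$ runs through the points of $(\Delta\times_ZZ_{(x)})\times_{B_{(b)}}t$.
\end{thm}

The references assume that $B$ is noetherian. Our case follows by base change from a finitely generated subring of $V$, using Theorem \ref{HS} (iii).

\subsection{Nearby cycles at Gauss points}\label{S22}

Let $B$ be an affine or projective space over $V$, and let $\eta$ be the generic point of $B_k$. Then $\OO_{B,\eta}$ is a Gauss valuation ring. Let $W$ be its strict henselization, $F$ the fraction field of $W$, and $\overline W$ the valuation ring of an algebraic closure of $F$. The value group of $W$ is divisible, so the absolute Galois group $I$ of $F$ is a pro-$p$ group.

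\begin{lem}\label{inv}
Let $Z\to B$ be a morphism of $V$-schemes and $G$ a complex on $Z$ that is ULA over $V$. Let $\Psi_\eta$ be the complex of nearby cycles for $Z\times_B\overline W$ over $\overline W$, formed from the restriction of $G$ to the generic fiber. On the geometric fiber $Z_{\overline\eta}$, the natural map identifies $G$ with $\Psi_\eta^I$. In particular, $\Psi_\eta\cong G|_{Z_{\overline\eta}}\oplus\Phi_\eta$, where $\Phi_\eta$ is the complex of vanishing cycles.
\end{lem}

\begin{proof}
Let $x$ be a geometric point above $\eta$. Since $G=Rj_*j^*G$, we have $G_x=R\Gamma(Z_{(x)}\otimes_WF,G)$. The scheme $Z_{(x)}\otimes_W\overline W$ is the strict localization of $Z\times_B\overline W$ at $x$. Hence $G_x=R\Gamma(I,(\Psi_\eta)_x)$. On $\F_\ell$-sheaves with a continuous action of the pro-$p$ group $I$, the functor of invariants is a direct summand of the identity.
\end{proof}

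\begin{lem}\label{line}
Let $Z\to\A^2_V$ be a morphism of $V$-schemes and $G$ a complex on $Z$ that is ULA over $V$. Let $R$ be an extension of $V$ with residue field $k_R$, and let $\lambda,b\in R$ have algebraically independent residues over $k$. Consider
\[
\A^1_R\to\A^2_V,\qquad v\mapsto(u,v)=(b-\lambda v,v),
\]
and put $Z':=Z\times_{\A^2_V}\A^1_R$. Then the map $G\to Rj_*j^*G$ on $Z'$ is an isomorphism at every geometric point $x$ above the generic point of $\A^1_{k_R}$.
\end{lem}

\begin{proof}
Let $F\subset F'$ be the fields attached as above to $\A^2_V$ and $\A^1_R$, with Galois groups $I$ and $I'$. By Lemma \ref{inv} and Theorem \ref{HS} (i), the map on stalks is $(\Psi_\eta)_x^{I}\to(\Psi_\eta)_x^{I'}$. So it suffices to show that $I'\to I$ is surjective.

If it is not, then $F'$ contains a nontrivial finite separable extension $L$ of $F$. The field $F$ is defectless by the stability theorem \cite[Theorem 1.1]{Kuh}. Its value group is divisible and its residue field is $\kappa=k(u,v)^{\mathrm{sep}}$. Hence the residue field of $L$ is a nontrivial purely inseparable extension of $\kappa$. Thus some $g\in\kappa\setminus\kappa^p$ is a $p$-th power in $k_R(v)^{\mathrm{sep}}$. Applying $d/dv$ in the latter field gives
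\[
\partial_vg-\overline\lambda\,\partial_ug=0.
\]
As $\overline\lambda$ is transcendental over $\kappa$, both partial derivatives vanish. Then $g\in\kappa^p$, a contradiction.
\end{proof}

\subsection{Rigid analytic spaces}

Here $C$ is complete. We regard quasi-compact separated rigid spaces as compact Berkovich spaces and use the \'etale cohomology of \cite{Ber93}.

For a quasi-compact admissible formal scheme $\fX$ with generic fiber $X$, the nearby cycles $\Psi$ of $M$ satisfy $R\Gamma(X_k,\Psi)=R\Gamma(X,M)$. If $\fX$ is the completion of a $V$-scheme $U$ and $M$ comes from $U_C$, then $\Psi=(Rj_*M)|_{U_k}$. See \cite[Sections 4 and 5]{Ber94} or \cite[Theorem 3.5.13]{Hub96}.

\begin{thm}[{Elkik \cite{Elk}; see \cite[Theorem 3.1.3]{Tem17}, \cite[Section 5.4]{GR}}]\label{alg}
Let $\fU$ be an affine admissible formal scheme with smooth generic fiber, and $M$ an $\F_\ell$-local system on that fiber. Then $\fU$ is the completion of an affine flat $V$-scheme $U$ such that $U_C$ is smooth and $M$ comes from a local system on $U_C$.
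\end{thm}

\begin{lem}\label{indep}
For a quasi-compact separated smooth rigid space $T$ over $C$, the Euler characteristic $\chi(T,\F_\ell)$ does not depend on $\ell\ne p$.
\end{lem}

\begin{proof}
For spaces defined over a local field, this follows from Mieda's theorem \cite{Mie07} and Poincar\'e duality. We reduce to that case.

By Mayer--Vietoris and Theorem \ref{alg}, we may assume that $T$ comes from an affine $V$-scheme $U$ with $U_C$ smooth. Put $G_\ell:=Rj_*\F_\ell$. Then $\chi(T,\F_\ell)=\chi_c(U_k,G_\ell)$, since $\chi=\chi_c$ for varieties \cite{Lau}.

Fix two primes $\ell,\ell'\neq p$. The scheme $U$ and the complexes $G_\ell,G_{\ell'}$ descend, as ULA complexes, to a finitely generated subring $A\subset V$ containing $1/\ell\ell'$. We can arrange that $U$ is smooth and both complexes are constant over $A[1/f]$, for some nonzero $f$ in $\mathfrak p:=\ker(A\to k)$. By constructibility, the fibers have the same $\chi_c$ at $\mathfrak p$ as at some maximal ideal $\mathfrak m\supset\mathfrak p$.

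Choose a one-dimensional integral quotient of $A_{\mathfrak m}$ in which $f\neq0$. It gives a local homomorphism $A_{\mathfrak m}\to\OO_K$, with $K$ a local field, under which $f$ remains nonzero. By Theorem \ref{HS} (i), the fibers of the two complexes at $\mathfrak m$ are the nearby cycles of the constant sheaves on $U_{\OO_K}$. Mieda's theorem applies to the generic fiber of the completion of $U_{\OO_K}$.
\end{proof}

\section{Singular supports over a valuation ring}\label{S3}

Let $\PP=\PP^N_V$ with $N\geq2$. Let $\PP^\vee$ be the dual projective space and $Q\subset\PP\times\PP^\vee$ the universal hyperplane. We identify $Q_k$ with the space of lines in the cotangent bundle $T^*\PP_k$. Let $G$ be a complex on $\PP$ that is ULA over $V$.

\begin{defn}
We denote by $E(G)\subset Q_k$ the closed set of points of $Q_k$ at which the pull-back of $G$ to $Q$ is not ULA over $\PP^\vee$.
\end{defn}

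The base here is $\PP^\vee$ and not $\PP^\vee_k$. Thus $E(G)$ also detects ramification that is invisible in $G|_{\PP_k}$.

\subsection{A criterion for local acyclicity}

The next proof is Beilinson's Radon transform argument \cite[Section 3]{Bei}. Relative versions of it appear in \cite{HY,Sai25}.

\begin{prop}\label{radon}
Let $B$ be a $V$-scheme and $S\subset\PP\times B$ a locally closed subscheme smooth over $B$. Let $t=(y,b)\in S(k)$. Suppose that $(y,H)\notin E(G)$ for every hyperplane $H$ containing the tangent space of $S_b$ at $y$. Then the pull-back of $G$ to $S$ is ULA over $B$ at $t$.
\end{prop}

\begin{proof}
Let $h\colon S\to\PP$ be the projection. Put $Q_S:=Q\times_\PP S$ and
\[
J:=Q\times_{\PP^\vee}Q_S=\{(x,H,t')\mid x\in H,\ h(t')\in H\}.
\]
Let $G_J$ be the pull-back of $G$ by the coordinate $x$. We claim that $G_J$ is ULA over $B$ at every closed point $(x,H,t)$ above $t$. There are three cases.
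\begin{itemize}
\item If $x\ne y$, then $J\to\PP\times S$ is smooth at this point. Hence so is $J\to\PP\times B$, and the claim holds because $G$ is ULA over $V$.
\item If $x=y$ and $H$ is transversal to $S_b$ at $y$, then $Q_S\to\PP^\vee\times B$ is smooth at $(H,t)$. Hence $J\to Q\times B\to\PP\times B$ is smooth at this point, and we conclude in the same way.
\item Otherwise, $(x,H)\notin E(G)$. By base change, $G_J$ is ULA over $Q_S$ at this point, and $Q_S$ is smooth over $B$.
\end{itemize}
Since $J\to S$ is proper, the push-forward of $G_J$ to $S$ is ULA over $B$ at $t$.

The fibers of $q\colon J\to\PP\times S$ are linear subspaces of $\PP^\vee$. They have dimension $N-1$ over the graph of $h$ and $N-2$ elsewhere. So the powers of the hyperplane class give a map
\[
\bigoplus_{i=0}^{N-2}\F_\ell(-i)[-2i]\to Rq_*\F_\ell
\]
whose cone is a shifted and twisted constant sheaf on the graph. Tensor with $G$ and push forward to $S$. The first two terms become complexes that are ULA over $B$ at $t$. The cone becomes a shift and twist of $h^*G$.
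\end{proof}

\subsection{The dimension bound}

\begin{lem}\label{genfin}
The fiber of $E(G)$ over the generic point $\eta$ of $\PP^\vee_k$ is finite.
\end{lem}

\begin{proof}
Consider $\Phi_\eta$ for the morphism $Q\to\PP^\vee$. Let $x$ be a non-closed point of $Q_{\overline\eta}$. Take a standard affine chart of $\PP$ containing $x$, and number its coordinates $y_1,\dots,y_N$ so that $y_N(x)$ is transcendental over the residue field of $\eta$.

Let $R$ be an extension of $V$ containing elements $a_1,\dots,a_N,b$ with algebraically independent residues. Let $V_1$ be the intersection of $R$ with the algebraic closure of $C(a_1,\dots,a_{N-1})$. The hyperplane $\sum a_iy_i=b$ makes $R$ an extension of $\overline W$. Apply Lemma \ref{line} over $V_1$ to
\[
Z=\A^N_{V_1},\qquad u=\sum_{i<N}a_iy_i,\qquad v=y_N,\qquad\lambda=a_N.
\]
Then $Z'$ is this hyperplane. The point $x$ lifts to a point of $Z'$ at which $v$ is transcendental over $k_R$. By Lemma \ref{line} and Theorem \ref{HS} (i), the stalk of $\Phi_\eta$ at $x$ vanishes.

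Thus the constructible complex $\Phi_\eta$ has finite support. Away from this support, $G$ is ULA over $\overline W$ by Theorem \ref{HS} (i). By Theorem \ref{HS} (iii), this descends first to $\OO_{\PP^\vee,\eta}$ and then to a neighborhood of $\eta$.
\end{proof}

\begin{thm}\label{dim}
We have $\dim E(G)\le N$.
\end{thm}

\begin{proof}
Let $\nu\colon\PP\to\PP'$ be the Veronese embedding of degree $3$. We identify cubics in $\PP$ with hyperplanes in $\PP'$. We first claim:
\begin{quote}
If $(x,H)\in E(G)(k)$, and $H'$ is a cubic that is smooth at $x$ with tangent hyperplane $H$, then $(\nu(x),H')\in E(\nu_*G)$.
\end{quote}
Extend a local equation of $Q$ near $(x,H)$ to a function $f$ on an open subset of $\PP'\times\PP^\vee$. At $\nu(x)$, the differential of $f(-,H)$ differs from that of a suitable equation of $H'$ by a conormal vector of $\nu(\PP)$. Adding to $f$ a function vanishing on $\nu(\PP)$, we may assume that they are equal. Then $S=\{f=0\}$ is smooth over $\PP^\vee$ near $(\nu(x),H)$, and its fiber has tangent hyperplane $H'$ there. Near this point, the pull-back of $\nu_*G$ to $S$ is the push-forward of $G$ from the closed subscheme $Q\subset S$. The claim now follows from Proposition \ref{radon}.

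Let $E_0$ be an irreducible component of $E(G)$, and suppose that its dimension $a$ exceeds $N$. Let $n$ be the dimension of the space of cubics. Let $J$ be the variety of triples $(x,H,H')$ as in the claim with $(x,H)\in E_0$. It is irreducible of dimension $a+n-N$.

Fix $(x,H)\in E_0(k)$. The cubics occurring with it form a family of dimension $n-N$. Cubic forms surject onto the $1$-jets at any two distinct points. Hence the triples $(x_1,H_1,H')\in J$ with $x_1\ne x$ and $H'$ in this family form a set of dimension at most $a+n-2N$. So the fiber of $J$ over a general member of the family is nonempty and has dimension at most $a-N$.

It follows that $J$ dominates the space of cubics, with generic fiber of dimension $a-N>0$. A point of $J$ is determined by $(x,H')$. By the claim, this contradicts Lemma \ref{genfin} for $\nu_*G$.
\end{proof}

\section{Nearby cycles on complete intersections}\label{S4}

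\subsection{The setting}\label{S41}

From now on $C$ is complete. Let $X$ be connected, proper and smooth of dimension $d$, with a model $\fX$ whose special fiber $X_k$ is projective. By a limit argument, there is a pseudo-uniformizer $\varpi$ with $p\in\varpi V$ such that $\fX\otimes V/\varpi$ has a closed immersion into $\PP^N_{V/\varpi}$. We fix one with $N\ge d+2$. Put $\fX_n:=\fX\otimes V/\varpi^n$. Let $\fU_0,\dots,\fU_N\subset\fX$ be the preimages of the standard affine charts.

Fix $\ell\neq p$ and an $\F_\ell$-local system $M$ of rank $r$ on $X$. All further choices in Sections \ref{S4} and \ref{S5} may depend on $M$. Let $\Psi$ be the complex of nearby cycles of $M$, regarded as a complex on $\PP^N_k$.

Choose an algebraization $U_i$ of $(\fU_i,M)$ as in Theorem \ref{alg}, with $U_{i,C}$ of pure dimension $d$. By Theorem \ref{HS} (ii), $\Psi[d]$ is perverse. Lifting the affine coordinates gives a morphism $U_i\to\A^N_V$ that is a closed immersion modulo $\varpi$. After shrinking $U_i$ around its special fiber, this morphism is unramified. We attach to these data two closed subsets of $Q_k$.

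\begin{itemize}
\item By Zariski's main theorem, $U_i$ is open in a $V$-scheme $\overline U_i$ finite over $\PP^N_V$. Extend $M$ by zero to $\overline U_{i,C}$, apply $Rj_*$, and push forward to $\PP^N_V$. The resulting complex $G_i$ is ULA over $V$. Let $E$ be the part of $\bigcup_iE(G_i)$ lying over $X_k$. By Theorem \ref{dim}, we have $\dim E\le N$.
\item Let $\Theta_i\subset Q$ be the closure of the image of the projectivized conormal bundle of $U_{i,C}\to\PP^N_C$. Its generic fiber, and hence its special fiber, has dimension at most $N-1$. The singular support $SS(\Psi)\subset T^*\PP^N_k$ has pure dimension $N$ \cite[Theorem 1.3]{Bei}. Let $E'$ be the union of its projectivization and the $\Theta_{i,k}$. Then $\dim E'\le N-1$.
\end{itemize}

\subsection{Gauss maps}

Fix $1\le e\le d$. Let $\Gr$ be the Grassmann bundle of $e$-dimensional subspaces of $T^*\PP^N_k$. A smooth locally closed subvariety $Z\subset\PP^N_k$ of codimension $e$ has a Gauss map $g_Z\colon Z\to\Gr$, which sends a point to its conormal space.

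Let $\Sigma\subset\Gr$ be the closed set of subspaces containing a line that belongs to $E$. Define $\Sigma'$ from $E'$ in the same way. The subspaces containing a given line form a variety of dimension $(e-1)(N-e)$. Therefore
\[
\operatorname{codim}\Sigma\ge N-e,\qquad\operatorname{codim}\Sigma'>N-e.
\]
By a \emph{complete intersection of degree $m$} we mean the zero locus in $\PP^N_k$ of $e$ forms of degree $m$.

\begin{lem}\label{gauss}
Let $D\subset\Gr$ be closed and irreducible. Let $Z$ be a general complete intersection of degree $m\geq1$.
\begin{enumerate}
\item[(i)] If $\operatorname{codim}D>N-e$, then $g_Z^{-1}(D)$ is empty.
\item[(ii)] If $\operatorname{codim}D=N-e$, then $g_Z^{-1}(D)$ is finite. The number $I_D(m):=\deg g_Z^*[D]$ is nonnegative, and it is a polynomial function of $m\ge1$.
\item[(iii)] The number $f_M(m):=(-1)^{d-e}\chi(Z,\Psi|_Z)$ is a polynomial function of $m\ge1$.
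\end{enumerate}
\end{lem}

\begin{proof}
Consider the variety of pairs $(x,s)$, where $s$ is an $e$-tuple of forms vanishing at $x$ with independent differentials. Forms of degree $m$ generate $1$-jets, so this variety is smooth over $\Gr$ with irreducible fibers. Counting dimensions gives (i) and the finiteness in (ii). Hence $I_D(m)\geq0$.

The Chow ring of $\Gr$ is generated by the hyperplane class and the Chern classes of the tautological subbundle. This bundle pulls back to $\OO_Z(-m)^{\oplus e}$, and $\deg Z=m^e$. Thus $I_D$ is a polynomial.

For (iii), a general $Z$ is properly $SS(\Psi)$-transversal, by (i) and Bertini's theorem. Saito's pull-back formula and index formula \cite[Theorems 7.6 and 7.13]{Sai17} then give
\[
\chi(Z,\Psi|_Z)=(-1)^e\,(CC(\Psi),T^*_Z\PP^N_k)_{T^*\PP^N_k},
\]
where $CC(\Psi)$ is the characteristic cycle. The closures of these two cycles in the projective completion of $T^*\PP^N_k$ do not meet at infinity. So the right side is a fixed linear function of the class of the projective completion of $\OO_Z(-m)^{\oplus e}$. This class depends polynomially on $m$.
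\end{proof}

\subsection{Local multiplicities}

Fix a chart $U=U_i$. Let $x\in U(k)$ and $s\in V[y_1,\dots,y_N]^e$. Let $Z\subset\A^N_k$ be the zero locus of the reduction $\overline s$. We call $(x,s)$ a \emph{test} if $\overline s$ vanishes at $x$ with independent differentials and $g_Z(x)\notin\Sigma'$.

For a test, let $U_s\subset U$ be the zero locus of $s$, and let $\Psi_s$ be the complex of nearby cycles of $M|_{U_{s,C}}$. Put
\[
\Phi(x,s):=\mathrm{Cone}(\Psi_x\to(\Psi_s)_x).
\]

\begin{prop}\label{mult}\
\begin{enumerate}
\item[(i)] If $(x,s)$ is a test with $g_Z(x)\notin\Sigma$, then $\Phi(x,s)=0$.
\item[(ii)] Let $D$ be an irreducible component of $\Sigma$ of codimension $N-e$. There is $\mu\in\Q_{\ge0}$ with the following property. Let $(x,s)$ be a test such that $x$ is an isolated point of $g_Z^{-1}(D)$ and $g_Z(x)$ lies on no other component of $\Sigma$. Then
\[
(-1)^{d-e}\chi(\Phi(x,s))=\mu\cdot i_x,
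\]
where $i_x>0$ is the multiplicity of $g_Z^*[D]$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $m'\geq1$ bounding the degrees of the components of $s$. Let $B$ be the affine space over $V$ of $e$-tuples of polynomials of degree at most $m'$. Consider the universal zero locus in $\A^N_V\times B$. Let $S$ be its open subset where it is smooth over $B$ of relative dimension $N-e$ and the conormal space of the fiber contains no line of $\Theta_i$. Then $(x,\overline s)\in S$.

Put $\mathcal Z:=U\times_{\A^N_V}S$, and let $G$ be the pull-back of $Rj_*M$ to $\mathcal Z$. Since $\mathcal Z\to U$ is smooth, $G$ is ULA over $V$. By the definition of $\Theta_i$, the morphism $\mathcal Z_C\to B_C$ is smooth of relative dimension $d-e$. So $G$ is ULA over $B$ on $\mathcal Z_C$.

Let $g\colon S_k\to\Gr$ be the universal Gauss map. Apply Proposition \ref{radon} to $G_i$, and use that $\overline U_i\to\PP^N_V$ is finite. We find that $G$ is ULA over $B$ at every point of $\mathcal Z_k$ outside $g^{-1}(\Sigma)$. Base change along $s\in B(V)$ and Theorem \ref{HS} (i) give (i).

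In the situation of (ii), the locus where $G$ is not ULA over $B$ is quasi-finite over $B$ near $x=(x,\overline s)$. So Theorem \ref{OS} applies on a neighborhood of $x$. We use three geometric points of $B_{(\overline s)}$: a generic point $u$, the point $t$ given by $s\in B(C)$, and a point $t'$ above the generic point $\eta$ of $B_k$.

By base change, $\Psi_{x,t}=(\Psi_s)_x$. There are no vanishing cycles on $\mathcal Z_C$, so $\Psi_{x,t}\cong\Psi_{x,u}$. The conormal space $g_Z(x)$ meets $SS(\Psi)$ only in $0$. By the defining property of the singular support, $G|_{\mathcal Z_k}$ is therefore locally acyclic over $B_k$ near $x$. By base change, $\Psi_{x,t'}=\Psi_x$. The triangle of Theorem \ref{OS} for $t'$ and $u$ now yields
\begin{equation}\label{cons}
\chi(\Phi(x,s))=\sum_z\chi(\Phi_{z,u}).
\end{equation}
Here we may let $z$ run through the points above $t'$ of the strict localization at $x$ of $\mathcal D:=g^{-1}(D)$.

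The map $g$ is smooth and its nonempty fibers are irreducible. So $\mathcal D$ is integral of dimension $\dim B_k$. It is quasi-finite over $B_k$ at $x$, and every $z$ lies above its generic point. Hence the $\Phi_{z,u}$ are all isomorphic.

Each $\Phi_{z,u}$ is a stalk of $\Phi_\eta$, and $\Phi_\eta$ vanishes on a punctured neighborhood of $z$ in $\mathcal Z_{\overline\eta}$. By Lemma \ref{inv}, $\Phi_\eta[d-e]$ is a direct summand of $\Psi_\eta[d-e]$, which is perverse by Theorem \ref{HS} (ii). Therefore $\Phi_{z,u}$ is concentrated in degree $d-e$. Let $a\geq0$ be its dimension.

The multiplicity $i_x$ is the intersection multiplicity at $x$ of $\mathcal D$ with the fiber of $S_k\to B_k$. It equals the generic degree of the finite morphism $\mathcal D_{(x)}\to(B_k)_{(\overline s)}$. Thus $i_x$ is the number of points $z$ multiplied by the inseparable degree $q$ of $k(\mathcal D)/k(B_k)$. By \eqref{cons}, the formula in (ii) holds with $\mu=a/q$ for all tests as in (ii) of degree at most $m'$. Any two tests admit a common bound $m'$, so one value of $\mu$ works for all of them. If there is no such test, take $\mu=0$.
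\end{proof}

For each component $D$ of $\Sigma$ of codimension $N-e$, we choose a chart meeting the image of $D$ in $X_k$. We write $\mu_D$ for the constant given by Proposition \ref{mult} in that chart.

\section{Euler characteristics of tubes}\label{S5}

\subsection{Complete intersections modulo $\varpi^n$}

\begin{lem}\label{lift}
There is $m_0$ with the following property. If $n\ge1$, $m\ge m_0$ and $p^n\mid m$, then $\OO_{\fX_1}(m)$ extends to a line bundle on $\fX_n$, and all its sections lift to $\fX_n$.
\end{lem}

\begin{proof}
Since $p\in\varpi V$, a congruence $a\equiv b\bmod\varpi^i$ with $i\geq1$ implies $a^p\equiv b^p\bmod\varpi^{i+1}$. So the $m$-th powers of arbitrary lifts of the transition functions of $\OO(1)$ form a cocycle on $\fX_n$. By flatness, the successive obstructions to lifting a section lie in $H^1(\fX_1,\OO(m))$. This group vanishes for large $m$, by noetherian approximation and Serre vanishing.
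\end{proof}

Let $n,m$ be as in Lemma \ref{lift}. Let $Z$ be a smooth complete intersection of degree $m$ and codimension $e$ with $g_Z(Z)\cap\Sigma'=\emptyset$. Lift its equations to forms over $V/\varpi$, and then to sections on $\fX_n$.

On $\fU_i$, these sections are represented by a tuple $s_i\in V[y_1,\dots,y_N]^e$ whose reduction consists of the dehomogenized equations of $Z$. The functions $\max(|s_i|,|\varpi^n|)$ glue to a continuous function on $X$. For $\rho\in|C^\times|$ with $|\varpi^n|<\rho<1$, we obtain the closed and the open \emph{tube}
\[
T_\rho:=\{|s_i|\le\rho\}\subset X,\qquad T_\rho^\circ:=\{|s_i|<\rho\}\subset X.
\]
In this section we also allow $e=0$. In that case both tubes are $X$.

The ideal of the diagonal of $\fX$ defines a continuous function $\dist\colon X\times X\to[0,1]$. Where it is less than $1$, it is the maximum of the differences of the coordinates in any chart containing the two points.

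\begin{lem}\label{ball}
There is $\delta_0\in|C^\times|$ with $\delta_0<1$, independent of $n$, $m$, $Z$ and the lifts, with the following property. Let $C'/C$ be a complete algebraically closed extension, and let $x$ be a $C'$-point of $\fU_{i,C}$ with $|s_i(x)|<1$. Then the ball $\{\dist(x,-)\le\delta_0\}$ is a closed polydisc of radius $\delta_0$, with coordinates $z=(z_1,\dots,z_d)$ such that
\[
\dist(x,-)=|z|,\qquad s_i=s_i(x)+(z_1,\dots,z_e).
\]
\end{lem}

\begin{proof}
Choose finitely many generators of the ideal of $\fU_i$ in $V\langle y_1,\dots,y_N\rangle$. By smoothness and compactness, there is $\varepsilon\in(0,1]$ such that at every point some minor of size $N-d$ of their Jacobian matrix has absolute value at least $\varepsilon$. Take $\delta_0<\varepsilon$ for all $i$.

Translate $x$ to the origin. Apply a matrix in $\mathrm{GL}_N(\OO_{C'})$ so that, writing $y=(y',y'')$, the tangent space is $y''=0$. Some $C'$-linear combinations of the generators then have the form $y''+\varphi(y)$, where $\varphi$ has order at least $2$ and coefficients bounded by $\varepsilon^{-1}$. On the polydisc of radius $\delta_0$, they cut out a graph $y''=h(y')$, where $h$ has order at least $2$ and supremum norm less than $\delta_0$. The ball is a nonempty closed analytic subspace of pure dimension $d$ of this graph, so it is the whole graph.

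On the ball, $s_i-s_i(x)$ is the sum of a linear map $\Lambda(y')$ with integral coefficients and a term of order at least $2$ and supremum norm less than $\delta_0$. The reduction of $\Lambda$ has rank $e$. Otherwise, the conormal space of $Z$ at the specialization of $x$ would contain a line of $\Theta_{i,k}$. Complete $\Lambda$ to an element of $\mathrm{GL}_d(\OO_{C'})$ by $d-e$ linear forms. These forms and $s_i-s_i(x)$ are the required coordinates.
\end{proof}

Let $Y\to X$ be a finite Galois \'etale cover, with group $\Gamma$, that trivializes $M$. The torsors $\pr_1^*Y$ and $\pr_2^*Y$ on $X\times X$ are canonically isomorphic on the diagonal. This isomorphism is a section of a finite \'etale cover, so it extends to a neighborhood of the diagonal \cite[Section 4.3]{Ber93}. By compactness, we can fix $\delta\le\delta_0$ in $|C^\times|$ such that it extends to an isomorphism
\begin{equation}\label{transport}
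\pr_1^*Y\cong\pr_2^*Y\quad\text{over }\{\dist\le\delta\}.
\end{equation}
Note that $\delta$ is chosen before $n$, $m$ and $Z$. For the rest of this section we assume
\[
|\varpi^n|<\rho<\delta.
\]

\subsection{Comparison with local slices}

Let $\Psi_T$ be the derived push-forward of $M|_{T_\rho}$ to the \'etale site of $X_k$. It is supported on $Z\cap X_k$, and its cohomology is $R\Gamma(T_\rho,M)$.

The following statement is of the same type as the tubular neighborhood theorems of Huber \cite{Hub98} and Ito \cite{Ito}. We give a direct proof because the radius has to be independent of the degree of $Z$.

\begin{prop}\label{tube}
On $U_{i,k}$, the restriction map $\Psi_T\to\Psi_{s_i}$ is an isomorphism. The same holds with $M$ replaced by any finite $\ell$-power torsion local system trivialized by $Y$. For each such local system, the cohomology of $T_\rho$ is finite and does not change under restriction to another tube with radius in $(|\varpi^n|,\delta)$.
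\end{prop}

\begin{proof}
Let $\mathfrak V\to\fU_i$ be affine and \'etale. It induces isometric isomorphisms on the residue classes of $C'$-points, so Lemma \ref{ball} also holds on $\mathfrak V_C$. Let $A\subset T\subset\mathfrak V_C$ be the loci $s_i=0$ and $|s_i|\le\rho$. Put
\[
J:=\{(x,y)\in T\times A\mid\dist(x,y)\le\delta\}.
\]
The projections $J\to T$ and $J\to A$ are maps of compact spaces. By Lemma \ref{ball}, their geometric fibers are closed polydiscs. By base change \cite[Theorem 5.3.1]{Ber93} and \eqref{transport}, both pull-back maps in
\[
R\Gamma(T,M)\to R\Gamma(J,\pr_1^*M)\cong R\Gamma(J,\pr_2^*M)\leftarrow R\Gamma(A,M)
\]
are isomorphisms. Restricting along the diagonal $A\to J$ shows that $R\Gamma(T,M)\to R\Gamma(A,M)$ is an isomorphism. The argument applies to any of the local systems in the statement. The last assertion follows, since the nearby cycles on $\{s_i=0\}$ are constructible and do not involve $\rho$.
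\end{proof}

\subsection{A trace formula}

We now show that $T_\rho$ behaves like a proper space as far as Euler characteristics are concerned. The passage from traces to Euler characteristics is Deligne's \cite{Ill}. Elements of $\Gamma$ may fix boundary points of the preimage of the tube, a situation excluded in the trace formula of \cite{Mie14}.

\begin{prop}\label{euler}
We have $\chi(T_\rho,M)=r\cdot\chi(T_\rho,\F_\ell)$.
\end{prop}

\begin{proof}
Choose $\rho_1\in|C^\times|$ with $\rho<\rho_1<\delta$. Let $T^\circ\subset T\subset T_1^\circ\subset T_1$ be the preimages in $Y$ of the open and closed tubes of radii $\rho$ and $\rho_1$. Let $\Lambda=\Z/\ell^a$ and $K:=R\Gamma(T,\Lambda)$. By Proposition \ref{tube}, $K$ has finite cohomology and $R\Gamma(T_1,\Lambda)\cong K$.

For a $\Lambda[\Gamma]$-module $M'$, the projection formula identifies $K\otimes^L_{\Lambda[\Gamma]}M'$ with the cohomology of the associated sheaf on $T_\rho$. Hence $K$ has finite Tor-dimension and is a perfect complex of $\Lambda[\Gamma]$-modules. We show that each $\gamma\in\Gamma\setminus\{1\}$ has trace $0$ on $K$ over $\Lambda$.

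Let $\Omega\subset Y\times Y$ be the graph of \eqref{transport} over $\{\dist<\delta\}$. It is an open neighborhood of the diagonal, and it is disjoint from the graph of every $\gamma\neq1$. Put
\[
J:=\Omega\cap(T\times T^\circ)\ \subset\ J_1:=\Omega\cap(T\times T_1^\circ).
\]
These are open in $T\times Y$, hence smooth over $T$. By Lemma \ref{ball}, their geometric fibers over $T$ are open polydiscs of dimension $d$. By \cite[Theorem 7.2.1 and Corollary 7.4.2]{Ber93}, the maps
\[
\pr_{1*}\colon R\Gamma_c(J,\Lambda(d))[2d]\to K,\qquad
\pr_1^*\colon K\to R\Gamma(J_1,\Lambda)
\]
are isomorphisms. The inverse of the second one is restriction along the diagonal $T\to J_1$. Therefore $\pr_1^*$ and $\pr_2^*$ agree as maps $R\Gamma(T_1,\Lambda)\to R\Gamma(J_1,\Lambda)$ in the derived category. Hence they also agree as maps $K\to R\Gamma(J,\Lambda)$.

Let $w\in H^{2d}_c(J,\Lambda(d))$ be the class with $\pr_{1*}w=1$. By the projection formula, the endomorphism
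\begin{equation}\label{id}
\pr_{1*}(w\cup\pr_2^*(-))=\pr_{1*}(w\cup\pr_1^*(-))
\end{equation}
of $K$ is the identity.

Put $K_c:=R\Gamma_c(T^\circ,\Lambda(d))[2d]$. By extension by zero and the K\"unneth formula \cite[Corollary 7.7.3]{Ber93}, the class $w$ gives
\[
v\in H^{2d}_c(T\times T^\circ,\Lambda(d))=H^0(K\otimes^L_\Lambda K_c).
\]
The cup product and the trace map of the smooth space $T^\circ$ give a map $K_c\to K^\vee$. By \eqref{id}, the image of $v$ in $H^0(K\otimes^L_\Lambda K^\vee)=\mathrm{End}(K)$ is the identity. So the trace of $\gamma$ on $K$ is obtained by pulling $v$ back along the closed immersion
\[
T^\circ\to T\times T^\circ,\qquad y\mapsto(\gamma y,y),
\]
and applying the trace map of $T^\circ$. The image of this immersion is disjoint from $J$. Thus the trace is $0$.

The classes of $K$ for varying $a$ define one element of $K_0(\Z_\ell[\Gamma])=K_0(\Z/\ell^a[\Gamma])$. We have shown that its character vanishes outside the identity. A virtual projective $\Z_\ell[\Gamma]$-module is determined by its character \cite[Section 16.1]{Ser}. Hence this element is a multiple of the regular representation. Tensoring it with the representations corresponding to $M$ and $\F_\ell$ gives the formula.
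\end{proof}

\section{Proof of Theorem \ref{main}}\label{S6}

\subsection{The smooth case}

We may assume that $X$ is connected, and we use the notation of Section \ref{S41}. For $0\le e\le d$, let $L_e\subset\PP^N_k$ be the member of codimension $e$ of a general flag of linear subspaces. Put
\[
P_e:=\Psi|_{L_e}[d-e].
\]

\begin{prop}\label{bound}
There are constants $c_0,\dots,c_d$, independent of $\ell$ and $M$, such that $\chi(L_e,P_e)\le c_e\,r$.
\end{prop}

\begin{proof}
For $e=0$, this follows from Proposition \ref{euler} and Lemma \ref{indep}. Let $e\geq1$. Using Lemma \ref{gauss}, define the polynomial
\[
\tau_M(m):=f_M(m)+\sum_D\mu_DI_D(m),
\]
where $D$ runs through the components of $\Sigma$ of codimension $N-e$. Since $\mu_D\ge0$ and $I_D(1)\ge0$, we have
\begin{equation}\label{ineq}
\chi(L_e,P_e)=f_M(1)\le\tau_M(1).
\end{equation}

Take $n$ and $\rho$ with $|\varpi^n|<\rho<\delta$. Take $m$ as in Lemma \ref{lift}, and let $Z$ be a general complete intersection of degree $m$. By Lemma \ref{gauss}, the map $g_Z$ avoids $\Sigma'$, and $g_Z^{-1}(\Sigma)$ is finite. Moreover, each point of $g_Z^{-1}(\Sigma)$ maps to exactly one component $D$ of $\Sigma$. This component has codimension $N-e$, and the point lies in the chart chosen for $D$.

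Let $T_\rho$ be a tube defined by any lift of the equations of $Z$. By Proposition \ref{tube}, the stalk at a closed point $x\in Z\cap U_{i,k}$ of the cone of $\Psi|_Z\to\Psi_T$ is $\Phi(x,s_i)$. Proposition \ref{mult} shows that this cone has finite support and gives
\begin{equation}\label{key}
(-1)^{d-e}\chi(T_\rho,M)=\tau_M(m).
\end{equation}

Now fix a prime $\ell_0\neq p$ once and for all. Let $\tau_0$ be the polynomial obtained by the same construction from the constant sheaf $\F_{\ell_0}$. A tube depends only on $\rho$ and the sections on $\fX_n$. So if $\rho$ is small, $n$ is large and $Z$ is general, then \eqref{key} holds with the same tube for both $M$ and $\F_{\ell_0}$. By Proposition \ref{euler} and Lemma \ref{indep},
\[
\tau_M(m)=(-1)^{d-e}\,r\,\chi(T_\rho,\F_{\ell_0})=r\,\tau_0(m).
\]
This holds for infinitely many $m$. Hence $\tau_M=r\tau_0$ as polynomials. By \eqref{ineq}, we can take $c_e:=\tau_0(1)$.
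\end{proof}

Put $P_{d+1}:=0$; a general linear subspace of codimension $d+1$ misses $X_k$. For a general hyperplane $i\colon L_{e+1}\to L_e$, generic base change shows that $i^*P_e[-1]=P_{e+1}$ is perverse and that $i^!P_e\cong P_{e+1}(-1)[-1]$. The complement of the hyperplane is affine. By Artin vanishing, we obtain
\begin{align*}
H^a(P_e)&\hookrightarrow H^{a+1}(P_{e+1})&&(a<0),\\
H^{a-1}(P_{e+1})(-1)&\twoheadrightarrow H^a(P_e)&&(a>0).
\end{align*}
Let $b_e$ be the total dimension of the cohomology of $P_e$. The nonzero degrees contribute at most $2b_{e+1}$ to it. Degree $0$ contributes at most $\chi(L_e,P_e)+2b_{e+1}$. By Proposition \ref{bound}, we get $b_e\le c_er+4b_{e+1}$. Therefore
\[
b(X,M)=b_0\le r\sum_{e=0}^d4^ec_e.
\]
This proves Theorem \ref{main} for smooth $X$.

\subsection{The singular case in characteristic $0$}

Projective reduction passes to closed subspaces and to blow-ups. Indeed, a coherent ideal on $X$ extends to a coherent ideal on $\fX$ with flat quotient. The closed formal subscheme and the formal blow-up that it defines are both projective over $\fX$.

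We argue by induction on $\dim X$, and we may assume that $X$ is reduced. By \cite{Tem12}, there is a composition of blow-ups $X'\to X$ with $X'$ smooth, which is an isomorphism outside a nowhere dense closed analytic subset $A\subset X$. We may assume that the preimage $A'$ of $A$ is nowhere dense in $X'$. Proper base change gives a distinguished triangle
\[
R\Gamma(X,M)\to R\Gamma(X',M)\oplus R\Gamma(A,M)\to R\Gamma(A',M)\to.
\]
So we can take $c_X:=c_{X'}+c_A+c_{A'}$. \qed

\section{Applications to finite \'etale covers and fundamental groups}\label{S7}

Let $X$ and $c_X$ be as in Theorem \ref{main}.

\begin{cor}\label{covers}
Let $f\colon Y\to X$ be a finite \'etale morphism of degree $n$. For every $\ell\ne p$, we have
\[
\sum_i\dim_{\Q_\ell}H^i_{\textup{\'et}}(Y,\Q_\ell)\le\sum_i\dim_{\F_\ell}H^i_{\textup{\'et}}(Y,\F_\ell)\le c_X\,n.
\]
\end{cor}

\begin{proof}
The first inequality follows from the universal coefficient sequence. The second is Theorem \ref{main} for $M=f_*\F_\ell$.
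\end{proof}

\begin{cor}\label{pi1}
Suppose that $X$ is connected, and let $\pi$ be the profinite group classifying its finite \'etale covers.
\begin{enumerate}
\item[(i)] For every $\ell\neq p$ and every continuous finite dimensional $\F_\ell$-representation $M$ of $\pi$, we have
\[
\dim H^1(\pi,M)+\dim H^2(\pi,M)\le c_X\dim M.
\]
\item[(ii)] Suppose that $\pi$ is topologically finitely generated. Then $\pi$ is finitely presented if and only if $\dim H^2(\pi,M)/\dim M$ is bounded as $M$ runs through the irreducible $\F_p$-representations of $\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $H^i(\pi,M)\to H^i_{\textup{\'et}}(X,M)$ is bijective for $i=1$ and injective for $i=2$. This gives (i). By Lubotzky's criterion \cite[Theorem 0.3]{Lub}, a finitely generated profinite group is finitely presented if and only if $\dim H^2/\dim M$ is bounded on its irreducible representations over all prime finite fields. So (ii) follows from (i).
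\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLS} P.~Achinger, K.~H\"ubner, M.~Lara, J.~Stix, \emph{Tame fundamental groups of rigid spaces}, arXiv:2608.12601.

\bibitem{Bei} A.~Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem{Ber93} V.~G.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993).

\bibitem{Ber94} V.~G.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. 115 (1994).

\bibitem{Ber15} V.~G.~Berkovich, \emph{Finiteness theorems for vanishing cycles of formal schemes}, Israel J. Math. 210 (2015).

\bibitem{Elk} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ec. Norm. Sup. 6 (1973).

\bibitem{ESS} H.~Esnault, M.~Shusterman, V.~Srinivas, \emph{Finite presentation of the tame fundamental group}, Selecta Math. 28 (2022).

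\bibitem{GR} O.~Gabber, L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{HS} D.~Hansen, P.~Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. 3 (2023).

\bibitem{HT} H.~Hu, J.-B.~Teyssier, \emph{Estimates for Betti numbers and relative Hermite--Minkowski theorem for perverse sheaves}, preprint, 2025.

\bibitem{HY} H.~Hu, E.~Yang, \emph{Relative singular support and the semi-continuity of characteristic cycles for \'etale sheaves}, Selecta Math. 24 (2018).

\bibitem{Hub96} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem{Hub98} R.~Huber, \emph{A finiteness result for direct image sheaves on the \'etale site of rigid analytic varieties}, J. Algebraic Geom. 7 (1998).

\bibitem{Ill} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque 82--83 (1981).

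\bibitem{Ito} K.~Ito, \emph{Uniform local constancy of \'etale cohomology of rigid analytic varieties}, preprint, 2020.

\bibitem{Kuh} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Lau} G.~Laumon, \emph{Comparaison de caract\'eristiques d'Euler--Poincar\'e en cohomologie $\ell$-adique}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem{Li} S.~Li, \emph{On rigid varieties with projective reduction}, J. Algebraic Geom. 29 (2020).

\bibitem{Lub} A.~Lubotzky, \emph{Pro-finite presentations}, J. Algebra 242 (2001).

\bibitem{Mie07} Y.~Mieda, \emph{On $\ell$-independence for the \'etale cohomology of rigid spaces over local fields}, Compos. Math. 143 (2007).

\bibitem{Mie14} Y.~Mieda, \emph{Lefschetz trace formula for open adic spaces}, J. Reine Angew. Math. 694 (2014).

\bibitem{Org} F.~Orgogozo, \emph{Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006).

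\bibitem{Sai17} T.~Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).

\bibitem{Sai25} T.~Saito, \emph{On singular supports in mixed characteristic}, preprint, 2025.

\bibitem{SFFK} W.~Sawin, A.~Forey, J.~Fres\'an, E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).

\bibitem{Ser} J.-P.~Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

\bibitem{Tem12} M.~Temkin, \emph{Functorial desingularization of quasi-excellent schemes in characteristic zero: the nonembedded case}, Duke Math. J. 161 (2012).

\bibitem{Tem17} M.~Temkin, \emph{Altered local uniformization of Berkovich spaces}, Israel J. Math. 221 (2017).

\end{thebibliography}

\end{document}
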